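\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\HXY}{H(\underline X\mid\underline Y)}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{The Replica Bound for Optimal Decoding Holds for Every Locally Tree-Like LDPC Code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Low density parity check (LDPC) codes are used over a binary memoryless symmetric channel and decoded optimally. The interpolation bounds of Montanari and of Kudekar and Macris state, under conditions on the degrees or on the channel, that the conditional entropy per bit averaged over a random ensemble is at least the value predicted by the replica method. We prove that the code need not be random. The same bound holds for every sequence of Tanner graphs with the local structure of the ensemble, on every such channel and at every noise level. In particular it holds for all regular codes whose girth tends to infinity. More generally, on graphs with bounded degrees and few short cycles, every fixed point of density evolution gives a lower bound. The proof shows that the belief propagation messages of a slightly smoothed system form a Markov field with trivial tail, and bounds the entropy of this field by cutting the edges of the graph in stages.
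\end{abstract}

\section{Introduction and Main Results}\label{sec:intro}

The performance of a linear code under maximum a posteriori (MAP) decoding is governed by the entropy $\HXY$ of a uniformly chosen codeword given the channel output. For the ensemble ${\rm LDPC}(n,\Lambda,P)$, with node perspective degree distributions $\Lambda$ and $P$, the replica method predicts that this entropy per bit converges to the supremum of an explicit functional $h_{RS}$. Montanari \cite{Mon} proved by interpolation that the prediction is a lower bound on the ensemble average when $P$ satisfies a convexity condition. Kudekar and Macris \cite{KM} obtained the bound for all $P$ on the erasure channel, on the Gaussian channel, and on the binary memoryless symmetric (BMS) channels that satisfy a high noise hypothesis. Equality was later proved for a large class of ensembles with even check degree \cite{GMU} and for generator matrix ensembles \cite{CKPZ,CHL}. The Bethe formula was also shown to be exact for most regular codes on a very noisy binary symmetric channel \cite{MV}.

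These results concern random codes, and interpolation depends on the fact that a new check is attached to randomly chosen variables. They leave open whether a carefully constructed code of large girth can do better than the replica bound. The lower bounds available for an individual code are weaker. Gallager's bound and its refinements \cite{Gal,WS} correspond to one trial density, that of the channel. The area theorem \cite{MMRU} uses only the local structure of the graph, but it integrates along the belief propagation (BP) curve, and it can fall short when that curve has several jumps \cite{MMU}. On the erasure channel one can bound a rank by a matching number, which is a local quantity \cite{Lel}. That argument is special to erasures.

In this paper we prove the full replica bound for individual codes with few short cycles, with no condition on the channel, on the parity of the degrees, or on the rank or expansion of the graph.

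\subsection{Variational bound for individual codes}

We describe a BMS channel by the law $c$ of $t=\tanh(l/2)$ under a uniform input, where $l$ is the log-likelihood ratio. This is an even probability measure on $[-1,1]$, and we call such measures \emph{even densities}. Put $\phi(z)=z\ln z$. The capacity is $I(c)=\int\phi(1+t)\,c(dt)$. With independent $t\sim c$ and $u_j\sim\mu_j$, define
\begin{align*}
B_{\rm var}(c;\mu_1,\dots,\mu_d)&=\E\,\phi\Bigl(\frac12\sum_{\sigma=\pm1}(1+\sigma t)\prod_{j=1}^d(1+\sigma u_j)\Bigr),\\
B_{\rm chk}(\mu_1,\dots,\mu_k)&=\E\,\phi(1+u_1\cdots u_k),\qquad
\langle\mu_1,\mu_2\rangle=\E\,\phi(1+u_1u_2).
\end{align*}
For an even density $\mu$, let $\hat\mu$ be the density of a check to variable message when the incoming messages have density $\mu$ and the check has degree $k$ with probability $kP_k/P'(1)$. The replica symmetric functional is\footnote{This is the functional of \cite{KM}, where $\tanh V$ has law $(1+u)\mu(du)$. We have included the constant $-\E[l/2]$ that appears there in the relation between the entropy and $\ln Z$, so that $h_{RS}$ vanishes at the perfect density.}
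\begin{align*}
h_{RS}[\mu;\Lambda,P]={}&\Bigl(1-\frac{\Lambda'(1)}{P'(1)}\Bigr)\ln2-I(c)+\sum_d\Lambda_dB_{\rm var}(c;\hat\mu,\dots,\hat\mu)\\
&+\frac{\Lambda'(1)}{P'(1)}\sum_kP_kB_{\rm chk}(\mu,\dots,\mu)-\Lambda'(1)\langle\mu,\hat\mu\rangle .
\end{align*}

\medskip
\noindent{\bf Definition T.} {\it Consider Tanner graphs $G_n$ with $n\to\infty$ variable nodes and no isolated checks. They are locally tree-like if their degrees are bounded by a constant $\Delta$ and the number of cycles of each fixed length is $o(n)$. They are of type $(\Lambda,P)$ if, in addition, each fixed-radius neighborhood of a uniformly chosen variable node converges in law to that of the root in the Galton--Watson computation tree of ${\rm LDPC}(n,\Lambda,P)$.}
\medskip

We write $h(G)=\HXY/n$ for the conditional entropy per bit of the code with Tanner graph $G$.

\begin{theorem}[\bf Variational Bound]\label{thm:main}
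For every sequence $G_n$ of type $(\Lambda,P)$ and every BMS channel,
$$\liminf_{n\to\infty}h(G_n)\ \ge\ \sup_\mu h_{RS}[\mu;\Lambda,P].$$
\end{theorem}

Graphs drawn from the ensemble satisfy Definition T in probability. So Theorem \ref{thm:main} contains the main theorem of \cite{KM} and removes its high noise hypothesis. For regular codes only the condition on cycles remains, and the bound is uniform in the channel.

\begin{corollary}\label{cor:regular}
For all $d_l,d_r\ge2$ and $\varepsilon>0$ there is a $g$ such that, for every $(d_l,d_r)$-regular Tanner graph $G$ of girth at least $g$ and every BMS channel,
$$h(G)\ \ge\ \sup_\mu h_{RS}[\mu;x^{d_l},x^{d_r}]-\varepsilon .$$
\end{corollary}

By Fano's inequality, $h(G)$ is at most the binary entropy of the bit error probability. Hence no sequence of type $(\Lambda,P)$ has a MAP threshold beyond the one given by the replica formula. Whenever that formula is exact for the ensemble, as in \cite{GMU}, the bound is attained, and random codes minimize the limiting conditional entropy among all codes of their type.

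\subsection{Arbitrary local structure}

Theorem \ref{thm:main} follows from a statement that involves no ensemble. Let $G$ have $n$ variable nodes $i$ and $m$ checks $a$, and send bit $i$ through its own BMS channel $c_i$. Attach even densities $\mu_{i\to a}$ and $\mu_{a\to i}$ to each edge. Density evolution on $G$ is the map
$$(T\mu)_{i\to a}=c_i\circledast\Bigl(\mathop{\circledast}_{a'\in\partial i\setminus a}\mu_{a'\to i}\Bigr),\qquad
(T\mu)_{a\to i}=\mathop{\boxtimes}_{j\in\partial a\setminus i}\mu_{j\to a},$$
with the usual variable and check node convolutions \cite{RU}. The Bethe entropy is
\begin{align}
H_B(G,\mu)={}&(n-m)\ln2-\sum_iI(c_i)+\sum_iB_{\rm var}\bigl(c_i;(\mu_{a\to i})_{a\in\partial i}\bigr)\nonumber\\
&+\sum_aB_{\rm chk}\bigl((\mu_{i\to a})_{i\in\partial a}\bigr)-\sum_{(i,a)}\langle\mu_{i\to a},\mu_{a\to i}\rangle.\label{eq:HB}
\end{align}
Fix a metric $\dist$ for weak convergence of probability measures on $[-1,1]$.

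\begin{theorem}[\bf Bethe Bound]\label{thm:bethe}
Let $G_n$ be locally tree-like, with arbitrary BMS channels $c_i$ and even densities $\mu$, all of which may depend on $n$. If $\sum_e\dist(\mu_e,(T\mu)_e)=o(n)$, where $e$ runs over directed edges, then
$$\HXY\ \ge\ H_B(G_n,\mu)-o(n).$$
\end{theorem}

The fixed point need not be stable, and it need not be the one reached by the BP decoder. Punctured bits are allowed. For example, every fixed point of a protograph gives a bound for all its lifts of growing girth. The hypothesis on cycles cannot be dropped from Theorem \ref{thm:bethe} (Appendix \ref{app:triangle}).

\subsection{Messages as a random field}

On a given graph we have no control over the correlations of the posterior measure, so we study the BP messages instead. After a small amount of smooth noise is placed on each edge, the messages on the limiting tree form a Markov field with bounded interactions. For almost every value of a perturbation parameter, the squared correlations between codebits are summable. This step is the counterpart, for density evolution, of the bound on the second derivative of the entropy in \cite{KM}.

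Summability has three consequences. The messages are nearly local functions of the spins and observations, so they can be imitated on any graph with the right local structure. This property is called endogeny in \cite{AB}. Next, the field of messages has a trivial tail, which lets us bound its entropy on the graph. Finally, the change of variables from messages to observations has a Jacobian that can be bounded locally.

For finite alphabets, the entropy of a tree-indexed field on a sequence of finite graphs is the subject of sofic entropy theory, where the Bethe expression is Bowen's $f$-invariant \cite{Bow}. Related results there assume strong mixing or uniqueness conditions \cite{Alp,AP}, or a random graph \cite{Shr}. We prove the inequality we need directly.

\subsection{Organisation of the paper}

Section \ref{sec:formulation} restates the problem for spins on the edges of a graph. Section \ref{sec:smooth} introduces the smoothed system and bounds its correlations. Section \ref{sec:proof} proves the theorems from two propositions on the field of messages, which are established in Section \ref{sec:field}. Calculations are collected in the appendices.

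\section{Statistical Mechanics Formulation}\label{sec:formulation}

\subsection{Networks}

A \emph{network} is a loopless graph with $N$ nodes and degrees at most $\Delta$. Each edge consists of two half-edges $e,\bar e$, and $\partial v$ is the set of half-edges at $v$. The edges carry independent uniform spins $\sigma_e=\sigma_{\bar e}\in\{\pm1\}$. Each node $v$ observes $\sigma_{\partial v}$ through an arbitrary channel, and the channels act independently.

We identify the observation at $v$ with the density $\psi_v$, relative to the uniform law, of the posterior of $\sigma_{\partial v}$ given that observation. If $\pi_v$ is the law of $\psi_v$, its conditional law given the spins is $\psi(\sigma_{\partial v})\pi_v(d\psi)$. Write $D(W\Vert\nu)$ for the relative entropy of the law of $W$ with respect to $\nu$. We want a lower bound on
\begin{equation}\label{eq:D}
\cD=D\Bigl(\psi\,\Big\Vert\bigotimes_v\pi_v\Bigr)=\sum_vI(\sigma_{\partial v};\psi_v)-I(\sigma;\psi).
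\end{equation}

A \emph{density} is now any probability measure $\mu$ on $[-1,1]$ with mean zero. A \emph{look} at a spin $\sigma$ with density $\mu$ is a variable with conditional law $(1+\sigma u)\mu(du)$. The pairing $\langle\mu,\mu'\rangle$ is the mutual information between two conditionally independent looks at a uniform spin. We write $\mu\preceq\mu'$ if $\mu$ is degraded with respect to $\mu'$, which is the convex order.

For incoming messages $\hat u_e$, $e\in\partial v$, put
\begin{equation}\label{eq:z}
z_v=2^{-|\partial v|}\sum_{\sigma_{\partial v}}\psi_v(\sigma_{\partial v})\prod_{e'\in\partial v}(1+\sigma_{e'}\hat u_{e'})=z_{v,e}\,(1+u_e\hat u_e),
\end{equation}
where $z_{v,e}$ is the value of $z_v$ at $\hat u_e=0$. The second equality defines the outgoing BP message $u_e$. Given a density $\mu_e$ for each outgoing message, the incoming message $\hat u_e$ is assigned the density $\mu_{\bar e}$. Let $(T\mu)_e$ be the law of $u_e$ under $z_{v,e}\,\pi_v\otimes\bigotimes_{e'\in\partial v\setminus e}\mu_{\bar e'}$, and let
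$$\cB(\mu)=\sum_v\int\phi(z_v)\,d\pi_v\prod_{e\in\partial v}d\mu_{\bar e}-\sum_{\{e,\bar e\}}\langle\mu_e,\mu_{\bar e}\rangle .$$
The map $T$ and the terms of $\cB$ are weakly continuous, and affine in each density and each $\pi_v$ separately. By data processing, $T$ preserves $\preceq$.

\begin{proposition}\label{prop:network}
Consider networks with $o(N)$ cycles of each fixed length, and densities with $\sum_e\dist(\mu_e,(T\mu)_e)=o(N)$. Then $\cD\ge\cB(\mu)-o(N)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:bethe} from Proposition \ref{prop:network}]
Make the Tanner graph into a network, with $n\le N\le(\Delta+1)n$. A check observes the product of its spins. Variable node $i$ draws a private uniform spin $\tau_i$. It observes the channel output $t_i$ of $\tau_i$ and the signs $\tau_i\sigma_e$, $e\in\partial i$. These signs are independent and uniform, and independent of $(\tau,t)$. Given the signs, the observations of the checks are equivalent to the syndrome $S_a=\prod_{i\in\partial a}\tau_i$. Hence $\cD=m\ln2-H(S\mid t)$. By channel symmetry all cosets of the code have the same conditional entropy, so
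\begin{equation}\label{eq:HD}
\HXY=H(\tau\mid t)-H(S\mid t)=(n-m)\ln2-\sum_iI(c_i)+\cD .
\end{equation}
For even densities the observed signs drop out of $T$ and $\cB$. Thus $T$ is ordinary density evolution, and $\cB$ consists of the last three sums in \eqref{eq:HB}.
\end{proof}

\subsection{The limiting tree}

Mark each network with its channels, its densities and a numbering of the half-edges at each node. The marks lie in a compact space. It suffices to prove Proposition \ref{prop:network} along subsequences on which the marked network, seen from a uniform node, converges locally in law. The limit is a random rooted marked tree $\tree$, on which $T\mu=\mu$.

For a function $F$ of a node of $\tree$, let $\Av_vF$ be the mean of $F({\rm root})$. For functions of half-edges, $\Av_e$ is the mean of the sum over the half-edges at the root. For functions of edges, $\Av_{vw}$ is half the mean of the sum over the edges at the root. For bounded continuous local functions these are the limits of the corresponding sums divided by $N$. In particular $\cB(\mu)/N$ converges to such an average, which we call $\sB(\mu)$. We use the mass transport principle \cite{AL}: $\Av_v\sum_wF(v,w)=\Av_v\sum_wF(w,v)$ for nonnegative isomorphism-invariant $F$. It implies that a property which holds almost surely at the root holds almost surely at all nodes.

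The next lemma is a version of the monotonicity of the potential functional along density evolution \cite{KYMP}. It also holds for a finite network, with the same proof.

\begin{lemma}\label{lem:monotone}
Suppose that $T\mu\succeq\mu$ everywhere, or that $T\mu\preceq\mu$ everywhere. Then $T^k\mu$ converges to a fixed point $\mu^\infty$, and $\sB(\mu^\infty)\ge\sB(\mu)$.
\end{lemma}

\begin{proof}
Let $U',W'$ be conditionally independent looks at a spin, and let $U,W$ be degraded versions of them. Then
$$I(U';W')-I(U';W)-I(U;W')+I(U;W)=I(U';W'\mid W)-I(U;W'\mid W)\ge0 .$$
So the pairing, extended bilinearly, is nonnegative on two differences of densities that are ordered in the same direction.

By \eqref{eq:z}, the term of node $v$ equals $\langle(T\mu)_e,\mu_{\bar e}\rangle$ plus a quantity that does not depend on $\mu_{\bar e}$. With $\mu^x=(1-x)\mu+xT\mu$, mass transport therefore gives
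$$\frac{d}{dx}\sB(\mu^x)=\Av_e\bigl\langle(T\mu^x-\mu^x)_e,\,(T\mu-\mu)_{\bar e}\bigr\rangle .$$
In the first case $\mu\preceq\mu^x\preceq T\mu\preceq T\mu^x$, and in the second case all these relations are reversed. In both cases the derivative is nonnegative, so $\sB(T\mu)\ge\sB(\mu)$. The iterates satisfy the same hypothesis. They are monotone in the convex order and so converge weakly. Continuity of $T$ and $\sB$ completes the proof.
\end{proof}

\section{The Smoothed System and its Correlations}\label{sec:smooth}

Fix $\theta,s\in(0,1)$ and $\beta>4$, and let $\gamma(b)$ be the probability density on $\mathbb R$ proportional to $(\cosh b)^{-\beta}$. We make three changes to the network.
\begin{itemize}
\item The two spins of an edge may differ. They have law $\frac14(1+\theta\sigma_e\sigma_{\bar e})$, independently for different edges.
\item Each half-edge gets an observation $b_e$ with conditional density $\gamma_{\sigma_e}(b)=(1+\sigma_e\tanh b)\gamma(b)$.
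\item With probability $s$ a node observes its spins perfectly. So $\pi_v$ becomes $(1-s)\pi_v+s\pi^*_v$, where $\pi_v^*$ is the perfect channel.
\end{itemize}
We treat the middle of each edge as an extra node of degree two, called a \emph{link}. Its weight is
$$(1+\theta\sigma_e\sigma_{\bar e})(1+\sigma_e\tanh b_e)(1+\sigma_{\bar e}\tanh b_{\bar e})$$
and its reference law is $\gamma\otimes\gamma$. The definitions of $T$ and $\sB$ and the proof of Lemma \ref{lem:monotone} apply to links without change. We write $\sB^{\rm sm}$ for the new functional, and $\cD^{\rm sm}$ for the relative entropy of $(\psi,b)$ with respect to the product of its marginals. From now on ``node'' and ``distance'' refer to the original graph.

Let $u_e$ be the message from the node of $e$ to the link, with density $\mu_e$. Write the message from the link to that node as $\hat u_e=\tanh\alpha_e$. The BP equation of the link is
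\begin{equation}\label{eq:link}
\alpha_e=b_e+f(u_{\bar e},b_{\bar e}),
\end{equation}
where
$$f(u,b)=\tanh^{-1}\bigl(\theta\,m(u,b)\bigr),\qquad m(u,b)=\frac{u+\tanh b}{1+u\tanh b}.$$
Below, $C$ denotes constants that depend only on $\Delta,\theta,\beta$. With $f'=\partial f/\partial b$,
\begin{equation}\label{eq:fbounds}
|f|\le C,\qquad 0\le f'\le\theta,\qquad|\partial_um|\le e^{2|b|},\qquad|\partial_uf|\le Ce^{2|b|}.
\end{equation}
The noise $\sigma_eb_e$ is independent of all the spins, and $\E e^{4|b_e|}\le C$.

Suppose we are given a fixed point on the smoothed tree. Let $\tree_e$ be the component of the node of $e$ after its edge is deleted. The \emph{depth} of $w\in\tree_e$ is its distance from that node. Truncate $\tree_e$ beyond $w$, and supply independent looks with the fixed point densities at the boundary. Then $u_e$ is the posterior mean of $\sigma_e$. Let $u_e^{[w]}$ be the posterior mean when $\sigma_{\partial w}$ is also revealed. It is obtained by replacing the message from $w$ towards $e$ by the true spin. Put
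\begin{equation}\label{eq:chi}
\chi(e,w)=\E(u_e^{[w]}-u_e)^2=\E(u_e^{[w]})^2-\E u_e^2 .
\end{equation}
By the fixed point property this does not depend on the truncation. Here and below, $\E$ is taken with the marked graph fixed.

\begin{lemma}\label{lem:smooth}
For every $\varepsilon>0$ there are $\theta,\beta,s$ and a fixed point $\mu^s$ on the smoothed tree such that $\cD^{\rm sm}\le\cD+\varepsilon N$, $\sB^{\rm sm}(\mu^s)\ge\sB(\mu)-\varepsilon$, and
\begin{equation}\label{eq:summable}
\Av_e\sum_{w\in\tree_e}\chi(e,w)<\infty .
\end{equation}
Moreover, the smoothed finite networks can be marked with densities so that they converge locally to the smoothed tree marked with $\mu^s$.
\end{lemma}

\begin{proof}
As in \eqref{eq:D},
$$\cD^{\rm sm}=\sum_vI(\sigma_{\partial v};\psi_v)+\sum_eI(\sigma_e;b_e)-I(\sigma;\psi,b).$$
The first sum exceeds its original value by at most $sN\Delta\ln2$, and $I(\sigma_e;b_e)\to0$ as $\beta\to\infty$. Let $F$ be the set of edges whose two spins differ. Then $I(\sigma;\psi,b)\ge I(\sigma;\psi\mid F)$. Given $F$, the nodes that do not touch $F$ see spins distributed as in the original network, through channels that are at least as good. Each other node accounts for at most $\Delta\ln2$ of the original information. So the total information drops by at most $2\E|F|\,\Delta\ln2\le(1-\theta)N\Delta^2$. This proves the first inequality when $1-\theta$, $1/\beta$ and $s$ are small.

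Links with $\theta=1$ and no observations copy their messages. Inserting them preserves the fixed point and the value of $\sB$. Now lower $\theta$. This degrades the outputs of the links, so Lemma \ref{lem:monotone} gives a fixed point $\mu'$. Then add the observations $b_e$ and the perfect observations, and call the resulting map $T_s$. Since $T_s\mu'\succeq\mu'$, the lemma gives the fixed point $\mu^s=\lim_kT_s^k\mu'$. At fixed densities, the two changes of the system alter the functional by an amount that tends to zero uniformly as $\theta\to1$, $\beta\to\infty$, $s\to0$. The two applications of the lemma do not decrease it. We can thus fix $\theta,\beta,s_0$ so that both inequalities hold for all $s<s_0$.

The densities $\mu^s$ increase with $s$. So $q(s)=\Av_e\int u^2\mu^s_e(du)$ is nondecreasing, and we choose $s\in(0,s_0)$ where it has a finite derivative. For $s'>s$ and every $k$,
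$$\mu^{s'}=T_{s'}^k\mu^{s'}\succeq T_{s'}^k\mu^s .$$
The second moment of $(T_{s'}^k\mu^s)_e$ is affine in the channel of each of the finitely many nodes $w$ on which it depends. It is therefore a polynomial in $s'$, equal to $\E u_e^2$ at $s'=s$. By \eqref{eq:chi}, its derivative there is $(1-s)^{-1}\sum_w\chi(e,w)$, the sum being over those nodes. Averaging and letting $k\to\infty$ bounds the left side of \eqref{eq:summable} by $q'(s)$.

Finally, $\mu^s$ is an iterated limit of finite compositions of density evolution maps. Each composition is a continuous local function of the marks and can be evaluated on the finite networks. A diagonal argument gives the last assertion.
\end{proof}

We now fix these parameters and marks, and write $\mu$ and $\pi_v$ for the new densities and channels. On a finite network or on the tree, let $u_e^{(0)}$ be conditionally independent looks at $\sigma_e$ with densities $\mu_e$. Run BP from them, computing $\alpha^{(k)}$ from $u^{(k)}$ by \eqref{eq:link}, and $u^{(k+1)}$ from $\alpha^{(k)}$ by \eqref{eq:z}.

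\begin{lemma}\label{lem:local}
On almost every tree, $(u^{(k)},\alpha^{(k)})$ converges in probability to a solution $(u,\alpha)$ of the BP equations. Given the spins and observations of a finite subtree of nodes and links, the messages entering it are independent looks with the fixed point densities.
\end{lemma}

\begin{proof}
Let $k'>k$. The messages $u_e^{(k)}$ and $u_e^{(k')}$ are the same function of the messages sent by the nodes $w$ of depth $k$ in $\tree_e$, at times $0$ and $k'-k$ respectively. Condition on the spins and observations between these nodes and $e$, including the spins to which those messages refer. By the fixed point property, the two families of messages are then independent samples from the same product law.

Resampling the message of one node $w$ changes $u_e^{(k)}$ by at most $2\chi(e,w)^{1/2}$ in $L^2$, because both values are at $L^2$ distance $\chi(e,w)^{1/2}$ from the same variable $u_e^{[w]}$. The Efron--Stein inequality gives
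$$\E\bigl(u_e^{(k)}-u_e^{(k')}\bigr)^2\le4\sum_{w\text{ of depth }k}\chi(e,w).$$
This tends to zero by \eqref{eq:summable}. The BP equations pass to the limit by continuity. So does the assertion on entering messages, which holds at every finite time.
\end{proof}

Put $z_e=1+u_e\tanh\alpha_e$. For the link of the edge $vw=\{e,\bar e\}$, formula \eqref{eq:z} reads
$$z_{vw}=(1+u_e\tanh b_e)(1+u_{\bar e}\tanh b_{\bar e})\bigl(1+\theta\,m(u_e,b_e)\,m(u_{\bar e},b_{\bar e})\bigr).$$
By Lemma \ref{lem:local}, each of $z_v$, $z_{vw}$, $z_e$ is the joint density of its arguments with respect to the product of their reference laws. Hence
\begin{equation}\label{eq:Bsm}
\sB^{\rm sm}=\Av_v\E\ln z_v+\Av_{vw}\E\ln z_{vw}-\Av_e\E\ln z_e .
\end{equation}

\section{Proof of the Variational Bounds}\label{sec:proof}

\subsection{The field of messages}

The \emph{state} of node $v$ is $\omega_v=(\psi_v,(\alpha_e)_{e\in\partial v})$. It determines $z_v$ and the outgoing messages $u_e$. Given arbitrary states at the two ends of an edge, the equations \eqref{eq:link} for $e$ and $\bar e$ have a unique solution $(b_e,b_{\bar e})$, because $f$ is a contraction in $b$. We write $b=\Psi(\omega)$. This map is defined on every graph.

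Differentiating \eqref{eq:link} at fixed $\psi$ gives
\begin{equation}\label{eq:jac}
\Gamma\,\frac{\partial\Psi}{\partial\alpha}=I-M,\qquad M_{ee'}=\partial_uf(u_{\bar e},b_{\bar e})\,\frac{\partial u_{\bar e}}{\partial\alpha_{e'}} .
\end{equation}
The matrix $\Gamma$ has one $2\times2$ block for each edge, with determinant
$$J_{vw}=1-f'(u_e,b_e)f'(u_{\bar e},b_{\bar e})\ge1-\theta^2 .$$
The entry $M_{ee'}$ vanishes unless $e'\ne\bar e$ lies at the same node as $\bar e$. So $M$ is a weighted non-backtracking matrix, of the kind that appears in the Bethe Hessian formula of \cite{WF}.

Let $p_e(\alpha)$ be the Lebesgue density of $\alpha_e$ when the link receives a look with density $\mu_{\bar e}$. Define a probability measure for each node and a function for each edge by
\begin{align}
\nu_v(d\omega_v)&=z_v\,\pi_v(d\psi_v)\prod_{e\in\partial v}p_e(\alpha_e)\,d\alpha_e,\label{eq:nu}\\
\kappa_{vw}(\omega_v,\omega_w)&=\frac{z_{vw}\,\gamma(b_e)\gamma(b_{\bar e})}{z_ez_{\bar e}\,J_{vw}\,p_e(\alpha_e)p_{\bar e}(\alpha_{\bar e})},\qquad b=\Psi(\omega).\label{eq:kappa}
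\end{align}
These definitions also make sense on the finite networks. Write $\nu=\bigotimes_v\nu_v$.

\begin{lemma}\label{lem:markov}
(a) The first and second derivatives of $\Psi$ in $\alpha$ are bounded by $C$. The entries of $\Gamma$ and $M$, and the functions $\ln(p_e/\gamma)$ and $\ln\kappa_{vw}$, are bounded by $C$ and continuous in the states and marks.

(b) For a finite connected set $A$ of nodes of $\tree$, the states $\omega_A$ given by Lemma \ref{lem:local} have law
\begin{equation}\label{eq:product}
\prod_{vw\subset A}\kappa_{vw}(\omega_v,\omega_w)\prod_{v\in A}\nu_v(d\omega_v).
\end{equation}
\end{lemma}

\begin{proof}
Part (a) is checked in Appendix \ref{app:link}. For (b), consider $\psi_A$, the observations $b_e$ on the edges inside $A$, and the fields $\alpha_e$ entering $A$. By Lemma \ref{lem:local}, their joint density with respect to the product of the $\pi_v$, $\gamma$ and $p_e$ is the partition function of this finite tree. The Bethe formula is exact on a tree, so this density is
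$$\prod_{v\in A}z_v\prod_{vw\subset A}\frac{z_{vw}}{z_ez_{\bar e}}.$$
Change variables from the internal $b_e$ to the internal $\alpha_e$. This is a bijection, since BP on a finite tree has a unique solution and $\Psi$ inverts it. On a finite tree $M$ is nilpotent, so by \eqref{eq:jac} the Jacobian is $\prod J_{vw}^{-1}$. This gives \eqref{eq:product}.
\end{proof}

The following two propositions are proved in Section \ref{sec:field}.

\begin{proposition}[\bf Trivial tail]\label{prop:tail}
On almost every tree, the field $\omega$ has a trivial tail $\sigma$-algebra.
\end{proposition}

\begin{proposition}[\bf Cutting bound]\label{prop:cut}
Let $\omega^N$ be any random states on the finite networks. Suppose that the marked network together with $\omega^N$, seen from a uniform node, converges locally in law to $(\tree,\omega)$. Then
$$\liminf_{N\to\infty}\frac1ND(\omega^N\Vert\nu)\ \ge\ \Av_{vw}\E\ln\kappa_{vw}.$$
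\end{proposition}

\subsection{Proof of Proposition \ref{prop:network}}

On the finite smoothed network, let $\psi,b$ be the true observations and put
$$\alpha=\alpha^{(k)}+\eta\xi,\qquad\omega^N=(\psi,\alpha).$$
Here $\eta>0$, and $\xi$ is an independent standard Gaussian vector indexed by the $N'\le\Delta N$ half-edges. Evaluate $\Gamma$, $M$ and $J_{vw}$ at $\omega^N$ and $\Psi(\omega^N)$, and define $\zeta$ by
\begin{equation}\label{eq:residual}
\eta^{-1}\Gamma\bigl(b-\Psi(\omega^N)\bigr)=-(I-M)\xi+\zeta .
\end{equation}
The coordinates of $b-\Psi(\psi,\alpha^{(k)})$ are bounded, by \eqref{eq:fbounds}. On the tree they tend to zero in probability, by Lemma \ref{lem:local}. Hence
$$\delta_k:=\Av_e\E\bigl(b_e-\Psi_e(\psi,\alpha^{(k)})\bigr)^2\longrightarrow0 .$$
Expand $\Psi(\psi,\alpha-\eta\xi)$ around $\alpha$. Equation \eqref{eq:jac} and Lemma \ref{lem:markov}(a) give
$$\limsup_{N\to\infty}\frac1N\E|\zeta|^2\le C(\delta_k\eta^{-2}+\eta^2).$$
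Choose $\eta_k\to0$ with $\delta_k\eta_k^{-2}\to0$, and let $k$ tend to infinity slowly enough with $N$. For fixed $k$ and $\eta$ the construction is local and continuous in the marks. So we can arrange both that $\E|\zeta|^2=o(N)$ and that $\omega^N$ satisfies the hypothesis of Proposition \ref{prop:cut}.

We next compare the differential entropies $\sH$ of $\alpha$ and $b$. All those below are finite, and
$$\sH(\alpha\mid\psi)-\sH(b\mid\psi)=\sH(\alpha\mid\psi,b)-\sH(b\mid\omega^N)\ge\frac{N'}2\ln(2\pi e\eta^2)-\sH(b\mid\omega^N).$$
Fix $\tau\in(0,1)$ and let $Q=(I-M)(I-M)^{\top}+\tau^2I$. Bound $\sH(b\mid\omega^N)$ by the cross entropy with the Gaussian law of mean $\Psi(\omega^N)$ and covariance $\eta^2\Gamma^{-1}Q\Gamma^{-\top}$. We have $\Vert Q^{-1/2}(I-M)\Vert\le1$ and $\Vert Q^{-1/2}\Vert\le1/\tau$. So by \eqref{eq:residual} the quadratic form of this Gaussian is at most $(|\xi|+|\zeta|/\tau)^2$, whose mean is $N'+o(N)$. Therefore
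\begin{equation}\label{eq:transfer}
\sH(\alpha\mid\psi)-\sH(b\mid\psi)\ge\E\sum_{vw}\ln J_{vw}-\frac12\E\ln\det Q-o(N).
\end{equation}

In Appendix \ref{app:det} we show that, for every integer $r\ge1$,
\begin{equation}\label{eq:det}
\frac12\ln\det Q\le-\sum_{j=1}^{2r-1}\frac{\tr M^j}{j}+2r\sum_{e,e'}(M^r)_{ee'}^2+C_r\tau N,
\end{equation}
where $C_r$ does not depend on $\tau$ or $N$. A nonzero diagonal entry of $M^j$ requires a closed non-backtracking walk of length $j$. There are $o(N)$ of these, so the traces are $o(N)$.

The entries of $M^r$ are bounded continuous local functions, so we may evaluate the second sum on the tree. There the chain rule gives
$$(M^r)_{ee'}=\partial_uf(u_{\bar e},b_{\bar e})\,\frac{\partial u_{\bar e}}{\partial\alpha_{e'}}$$
when $e'$ points away from $\bar e$ and lies at a node $w$ of depth $r-1$ in $\tree_{\bar e}$. The other entries vanish. The last derivative is the posterior covariance of $\sigma_{\bar e}$ and $\sigma_{e'}$ in the truncated tree $\tree_{\bar e}$. By Cauchy--Schwarz its square is at most the posterior variance of $u_{\bar e}^{[w]}$, whose mean is $\chi(\bar e,w)$. It is also independent of $|b_{\bar e}|$. So \eqref{eq:fbounds} gives
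$$\Av_e\sum_{e'}\E(M^r)^2_{ee'}\le C\chi_{r-1},\qquad\chi_r:=\Av_e\sum_{w\text{ of depth }r}\chi(e,w).$$
By \eqref{eq:summable} the series $\sum_r\chi_r$ converges, so $\liminf_rr\chi_{r-1}=0$. In \eqref{eq:transfer} and \eqref{eq:det} let $N\to\infty$, then $\tau\to0$, then $r\to\infty$ along a suitable subsequence. We obtain
\begin{equation}\label{eq:transfer2}
\liminf_{N\to\infty}\frac1N\bigl(\sH(\alpha\mid\psi)-\sH(b\mid\psi)\bigr)\ge\Av_{vw}\E\ln J_{vw}.
\end{equation}

The chain rule for relative entropy and \eqref{eq:nu} give the identity
$$\cD^{\rm sm}=D(\omega^N\Vert\nu)+\sH(\alpha\mid\psi)-\sH(b\mid\psi)+\E\sum_v\ln z_v+\E\sum_e\ln\frac{p_e(\alpha_e)}{\gamma(b_e)}.$$
The functions $\ln z_v$ and $\ln p_e$ are continuous and grow at most linearly in the $\alpha_e$, which have bounded second moments. The value of $\E\ln\gamma(b_e)$ is the same on every graph. So the last two sums, divided by $N$, converge to their averages on the tree. Proposition \ref{prop:cut} and \eqref{eq:transfer2} now give
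$$\liminf_{N\to\infty}\frac{\cD^{\rm sm}}N\ge\Av_{vw}\E\ln(\kappa_{vw}J_{vw})+\Av_v\E\ln z_v+\Av_e\E\ln\frac{p_e(\alpha_e)}{\gamma(b_e)} .$$
By \eqref{eq:kappa} and \eqref{eq:Bsm} the right side is $\sB^{\rm sm}$. Lemma \ref{lem:smooth} shows that $\liminf\cD/N$ is at least the original value of $\sB$ minus $2\varepsilon$. Since $\varepsilon$ is arbitrary, this proves Proposition \ref{prop:network}, and with it Theorem \ref{thm:bethe}.\qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:regular}}

We first recall why the supremum of $h_{RS}$ is attained at a fixed point (compare \cite{KYMP}). For an even density $\mu$ put $\mu[p]=\int u^{2p}\mu(du)$, and let $\mu^+$ be the result of one round of density evolution for the ensemble. With $\rho=P'/P'(1)$,
$$\hat\mu[p]=\rho(\mu[p]),\qquad\langle\mu,\mu'\rangle=\sum_{p\ge1}\frac{\mu[p]\,\mu'[p]}{2p(2p-1)} .$$
For $\mu_x=(1-x)\mu+x\mu^+$, differentiation as in Lemma \ref{lem:monotone} gives
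$$\frac d{dx}h_{RS}[\mu_x]=\Lambda'(1)\sum_{p\ge1}\frac{\rho'(\mu_x[p])}{2p(2p-1)}\bigl(\mu^+[p]-\mu[p]\bigr)\bigl(\mu_x^+[p]-\mu_x[p]\bigr).$$
If all checks have degree one, $h_{RS}$ and $\mu^+$ do not depend on $\mu$, and the claim is clear. Otherwise $\rho'>0$ on $(0,1]$. Let $\mu$ be a maximizer, which exists by compactness. If $\mu\ne\delta_0$, the derivative at $x=0$ is a sum of squares with positive weights, so $\mu^+=\mu$. If $\mu=\delta_0\ne\mu^+$, then $\mu_x^+[p]\ge\mu^+[p]>\mu_x[p]>0$ for $0<x<1$. The derivative is then positive, which is impossible. So $\mu^+=\mu$ in every case.

On a regular graph, putting $\mu$ and $\hat\mu$ on every edge gives an exact fixed point with $H_B=n\,h_{RS}[\mu]$. Counterexamples to Corollary \ref{cor:regular} with girth tending to infinity would therefore contradict Theorem \ref{thm:bethe}, which allows the channel to depend on $n$.

For a sequence of type $(\Lambda,P)$, set $\mu^{(0)}_{i\to a}=\mu$ and run density evolution on $G_n$. That is, compute $\mu^{(k)}_{a\to i}$ from the $\mu^{(k)}_{j\to a}$, and $\mu^{(k+1)}_{i\to a}$ from the $\mu^{(k)}_{a'\to i}$. The updates are affine in each argument and $\mu^+=\mu$. Hence, on the Galton--Watson tree, each moment of $\mu^{(k)}_{i\to a}$ is a bounded martingale as the generations are exposed. These martingales converge, so
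$$\lim_{k\to\infty}\lim_{n\to\infty}\frac1n\sum_e\dist\bigl(\mu^{(k)}_e,(T\mu^{(k)})_e\bigr)=0 .$$
In the limit, the densities entering a uniform variable node, check or edge come from independent subtrees and have means $\hat\mu$ or $\mu$. The terms of \eqref{eq:HB} are affine in each of them, so $H_B(G_n,\mu^{(k)})/n\to h_{RS}[\mu]$ for every $k$. Let $k$ grow slowly with $n$ and apply Theorem \ref{thm:bethe}.\qed

\section{Tail and Entropy of the Field of Messages}\label{sec:field}

\subsection{Proof of Proposition \ref{prop:tail}}

By \eqref{eq:summable} and mass transport, almost every tree satisfies
\begin{equation}\label{eq:outgoing}
\sum_{e:\,w\in\tree_e}\chi(e,w)<\infty\qquad\text{for every node }w .
\end{equation}
Fix such a tree on which Lemma \ref{lem:local} holds. The system is generated by countably many independent \emph{inputs}. These are the pair of spins on each edge, the noises $\sigma_eb_e$, and uniform variables used to draw $\psi_v$ and $u_e^{(0)}$ given the spins. By Lemma \ref{lem:local}, $\omega$ is a function of the inputs. We show that a tail event is independent of each finite set $F$ of inputs. It is then independent of itself.

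Let $\tilde\omega$ be the field obtained by resampling the inputs in $F$. Choose $R_0$ so that no spin, observation or initial message at a node at distance at least $R_0$ from the root is affected. For $R\ge R_0$, let $E_R$ be the set of half-edges at nodes at distance $R$ that point away from the root. For $e\in E_R$, let $w(e)$ be the node at distance $R_0$ on the path from the root to $e$. The message $u_e^{[w(e)]}$ is the same in both systems. There are finitely many possible nodes $w(e)$, so \eqref{eq:outgoing} gives
\begin{equation}\label{eq:sphere}
\sum_{e\in E_R}\E(u_e-\tilde u_e)^2\le4\sum_{e\in E_R}\chi(e,w(e))\longrightarrow0\qquad(R\to\infty).
\end{equation}

We now use the noise of the links to hide these differences. For $e\in E_R$, the inward messages $u_{\bar e}$ and $\alpha_e$ are the same in both systems. Let $\mathcal G$ be generated by these fields $\alpha_e$ and by all inputs of both systems other than the noises at $e$ and $\bar e$, $e\in E_R$. The messages $u_{\bar e}$ are $\mathcal G$-measurable. So are $u_e$ and $\tilde u_e$, which are computed inside the ball from the inward fields. Given $\mathcal G$, the variables $x_e=b_{\bar e}$, $e\in E_R$, are independent, with densities proportional to
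\begin{equation}\label{eq:conddens}
\gamma_{\sigma_{\bar e}}(x)\,\gamma_{\sigma_e}\bigl(\alpha_e-f(u_{\bar e},x)\bigr).
\end{equation}
The outward field is
\begin{equation}\label{eq:outward}
\alpha_{\bar e}=x_e+f\bigl(u_e,\ \alpha_e-f(u_{\bar e},x_e)\bigr),
\end{equation}
and $\tilde\alpha_{\bar e}$ is given by the same formula with $\tilde u_e$. Appendix \ref{app:link} shows that the relative entropy between the conditional laws of $\alpha_{\bar e}$ and $\tilde\alpha_{\bar e}$ is at most
\begin{equation}\label{eq:KL}
Ce^{4|\alpha_e|}(u_e-\tilde u_e)^2 .
\end{equation}
Now $|\alpha_e|\le|b_e|+C$, and $|b_e|$ is independent of $(u_e,\tilde u_e)$. Relative entropy adds over products. So Pinsker's inequality and \eqref{eq:sphere} show that the expected total variation distance between the conditional laws of $(\alpha_{\bar e})_{e\in E_R}$ and $(\tilde\alpha_{\bar e})_{e\in E_R}$ tends to zero.

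Given $\mathcal G$, the states at distance greater than $R$ are the same function of these outward fields in both systems. Hence, for an event $\mathcal A$ determined by the original inputs in $F$ and a tail event $\mathcal E$,
$$\mathbb P(\mathcal A,\ \omega\in\mathcal E)=\mathbb P(\mathcal A,\ \tilde\omega\in\mathcal E)=\mathbb P(\mathcal A)\,\mathbb P(\omega\in\mathcal E).$$
This is the required independence.\qed

\subsection{Proof of Proposition \ref{prop:cut}}

We delete the edges in stages. After deleting an edge, we resample a large ball on one side of it. This preserves the local law within the remaining graph, and it lowers the relative entropy by almost the mutual information $\E\ln\kappa_{vw}$ of the edge.

\medskip
\noindent{\bf The construction.} Fix integers $R$ and $L$. Give every edge an independent uniform color in $\{1,\dots,L\}$ and an independent uniform orientation. Let $G^\ell$ be the graph of the edges with color greater than $\ell$. Call an edge oriented from $v$ to $w$ \emph{good} if the ball of radius $2R+3$ around $v$ in the full graph is a tree and contains no other edge of the same color.

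For a good edge of color $\ell$, let $A$ be the ball of radius $R$ around $v$ in $G^\ell$, and let $\partial A$ be the set of nodes at distance $R+1$ from $v$ in $G^\ell$. The node $w$ belongs to neither set. The sets $A\cup\partial A\cup\{w\}$ of distinct good edges of color $\ell$ are disjoint. Let $K(\omega_A\mid\omega_{\partial A})$ be the probability density, with respect to $\nu_A=\bigotimes_{v'\in A}\nu_{v'}$, proportional to the product of the $\kappa$'s over the edges of $G^\ell$ that meet $A$. Put
$$\bar\kappa(\omega_{\partial A},\omega_w)=\int\kappa_{vw}\,K\,d\nu_A,\qquad K^+=\frac{\kappa_{vw}\,K}{\bar\kappa}.$$
By Lemma \ref{lem:markov}(a), $\ln K$ and $\ln K^+$ are bounded continuous local functions.

Start from $\omega^{N,0}=\omega^N$. Obtain $\omega^{N,\ell}$ from $\omega^{N,\ell-1}$ by resampling $\omega_A$ from $K$, independently for each good edge of color $\ell$.

\medskip
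\noindent{\bf The local law is preserved.} We claim that, jointly with the colored marked graph, the restriction of $\omega^{N,\ell}$ to the $G^\ell$-component of the root converges locally in law to the restriction of $\omega$ to the corresponding component of $\tree$. For $\ell=0$ this is the hypothesis.

Assume the claim for $\ell-1$. The $G^\ell$-component lies inside the $G^{\ell-1}$-component. On a finite part of the former, the new states are obtained from the old states on a larger finite part of the same component, by a kernel that is continuous in the states and marks. On the tree, \eqref{eq:product} shows that $K$ is the conditional law of $\omega_A$ given the rest of any finite subtree of this component that contains $A\cup\partial A$. So the kernel preserves the limiting law, and the claim follows for $\ell$.

\medskip
\noindent{\bf The gain at one stage.} Condition on the colors and orientations. The fields $\omega^{N,\ell-1}$ and $\omega^{N,\ell}$ agree outside the resampled sets. Apply the chain rule, conditioning on the states outside those sets. The conditional law of the old states has nonnegative relative entropy with respect to the product of the $K^+$. This gives
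$$D(\omega^{N,\ell-1}\Vert\nu)\ge D(\omega^{N,\ell}\Vert\nu)+\sum\Bigl(\E\ln K^+(\omega^{N,\ell-1})-\E\ln K(\omega^{N,\ell})\Bigr),$$
where the sum is over the good edges of color $\ell$. The set $A\cup\partial A\cup\{w\}$ is connected in $G^{\ell-1}$, and $A\cup\partial A$ is connected in $G^\ell$. By the claim, after averaging over colors and orientations and dividing by $N$, both expectations can be evaluated on the tree in the limit. There a good edge contributes
$$\E\ln\frac{K^+(\omega)}{K(\omega)}=\E\ln\kappa_{vw}-\E\ln\bar\kappa .$$

By \eqref{eq:product}, $\bar\kappa(\omega_{\partial A},y)=\E[\kappa_{vw}(\omega_v,y)\mid\omega_{\partial A}]$, and $\bar\kappa$ is the density of $(\omega_{\partial A},\omega_w)$ with respect to the product of its two marginals. Let $\mathcal F_R$ be generated by all states at distance greater than $R$ from $v$. Jensen's inequality gives
$$\E\ln\bar\kappa\le\iota_R:=\int\nu_w(dy)\ \E\,\phi\bigl(\E[\kappa_{vw}(\omega_v,y)\mid\mathcal F_R]\bigr).$$
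By Proposition \ref{prop:tail} and reverse martingale convergence, the inner conditional expectation tends to $\int\kappa_{vw}(\omega_v,y)\nu_v(d\omega_v)$. By \eqref{eq:product} this equals $1$ for $\nu_w$-almost every $y$. So $\iota_R\to0$, and $0\le\iota_R\le C$.

Now sum over $\ell$ and use $D(\omega^{N,L}\Vert\nu)\ge0$. For fixed $R$, the probability that an edge of $\tree$ is good tends to one as $L\to\infty$. Hence
$$\liminf_{N\to\infty}\frac1ND(\omega^N\Vert\nu)\ge\Av_{vw}\bigl(\E\ln\kappa_{vw}-\iota_R\bigr),$$
with $\iota_R$ averaged over the two orientations. Let $R\to\infty$.\qed

\section{Conclusion}

The replica lower bound on the conditional entropy is a consequence of the local structure of the Tanner graph alone. In particular, the upper bounds on MAP thresholds computed from $h_{RS}$ apply to every construction of regular codes with growing girth. Proposition \ref{prop:network} allows arbitrary channels at the nodes, so the method is not restricted to single parity checks.

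We have treated only the lower bound. The proof uses compactness and gives no explicit dependence of the girth $g$ on $\varepsilon$ in Corollary \ref{cor:regular}. A quantitative version would be needed to apply the bound to codes of a given length.

\appendix

\section{Estimates for a Link}\label{app:link}

\noindent{\bf Proof of Lemma \ref{lem:markov}(a).} For $e\in\partial v$, the quantity $m(u_e,b_e)$ is the mean of $\sigma_e$ under the law proportional to
$$\psi_v(\sigma)\exp\Bigl(b_e\sigma_e+\sum_{e'\in\partial v\setminus e}\alpha_{e'}\sigma_{e'}\Bigr).$$
Its derivatives in $(b_e,\alpha)$ are cumulants of spins. They are bounded uniformly in $\psi_v$ and jointly continuous. Since $\theta<1$, the same holds for $f(u_e,b_e)$. This proves the assertions on $\Gamma$ and $M$. As $J_{vw}\ge1-\theta^2$, the implicit function theorem gives those on $\Psi$.

Next, $\ln\gamma$ is $\beta$-Lipschitz, and $x\mapsto\ln(1+u\tanh x)$ is $2$-Lipschitz for every $u\in[-1,1]$. With $b'=\alpha-f(u,b)$,
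$$\frac{p_e(\alpha)}{\gamma(\alpha)}=\iint(1+u\tanh b)\bigl(1+\theta\,m(u,b)\tanh b'\bigr)\frac{\gamma(b')}{\gamma(\alpha)}\,\gamma(b)\,db\ \mu_{\bar e}(du).$$
The second and third factors lie between positive constants, and the rest integrates to one. So $\ln(p_e/\gamma)$ is bounded, and it is continuous in $(\alpha,\mu_{\bar e})$. Since $|\alpha_e-b_e|\le C$, the ratios $\gamma(b_e)/\gamma(\alpha_e)$ and $(1+u_e\tanh b_e)/z_e$ also lie between positive constants. So do $J_{vw}$ and the last factor of $z_{vw}$. Substituting in \eqref{eq:kappa} proves the assertion on $\kappa_{vw}$.

\medskip
\noindent{\bf Proof of \eqref{eq:KL}.} Let $p$ be the normalized density \eqref{eq:conddens}. The Lipschitz bounds above give $|(\ln p)'|\le C$. Put $y=m(u_e,\alpha_e)$. Since $m(u,b+b')=m(m(u,b),b')$, formula \eqref{eq:outward} says that $\alpha_{\bar e}=\Phi_y(x_e)$, where
$$\Phi_y(x)=x+f\bigl(y,-f(u_{\bar e},x)\bigr).$$
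The second argument of the outer $f$ stays in a fixed compact interval. Hence the first and second derivatives of $\Phi$ in $(x,y)\in\mathbb R\times[-1,1]$ are bounded by $C$. Also $\partial_x\Phi\ge1-\theta^2$. The density of $\alpha_{\bar e}$ is $q_y(a)=p(x)/\partial_x\Phi_y(x)$ with $x=\Phi_y^{-1}(a)$, so $|\partial_y\ln q_y(a)|\le C$. It follows that
$$\int q_y\ln\frac{q_y}{q_{\tilde y}}\le\int\Bigl(\frac{q_y}{q_{\tilde y}}-1\Bigr)^2q_{\tilde y}\le C(y-\tilde y)^2 .$$
Finally $|y-\tilde y|\le e^{2|\alpha_e|}|u_e-\tilde u_e|$ by \eqref{eq:fbounds}.

\section{The Determinant Bound}\label{app:det}

We prove \eqref{eq:det}. For every complex $\lambda$,
\begin{equation}\label{eq:weier}
\ln|1-\lambda|+{\rm Re}\sum_{j=1}^{2r-1}\frac{\lambda^j}j\le2r|\lambda|^{2r}.
\end{equation}
For $|\lambda|\ge1$, each of the $2r$ terms on the left is at most $|\lambda|^{2r}$. For $|\lambda|\le1$, use the classical estimate $|1-E(\lambda)|\le|\lambda|^{2r}$ for the Weierstrass factor $E(\lambda)=(1-\lambda)\exp\sum_{j<2r}\lambda^j/j$ \cite[Lemma 15.8]{Rud}.

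Let $s_i$ be the singular values of $I-M$, let $U$ be the orthogonal factor of its polar decomposition, and put $M'=M-\tau U$. Then
$$(\det Q)^{1/2}=\prod_i(s_i^2+\tau^2)^{1/2}\le\prod_i(s_i+\tau)=|\det(I-M')| .$$
Sum \eqref{eq:weier} over the eigenvalues of $M'$, and use Schur's inequality $\sum|\lambda|^{2r}\le\sum_{e,e'}(M'^r)_{ee'}^2$. This gives \eqref{eq:det} with $M'$ in place of $M$ and without the last term. The matrix $M$ has bounded entries, of which at most $\Delta$ in each row and column are nonzero, so $\Vert M\Vert\le C$. Since $\Vert M'-M\Vert=\tau$, replacing $M'$ by $M$ costs at most $C_r\tau N$.

\section{The Hypothesis on Cycles}\label{app:triangle}

Join three checks in a cycle by three variables of degree two, sent over a binary symmetric channel with $|t|=\vartheta$. Give each check one more variable, of degree one, with $|t|=y/\vartheta^2$, where $y$ is small. Put $k=\vartheta^{-2}$. Let $F(a_1,a_2,a_3)$ be the average over $S\in\{\pm1\}^3$ of
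$$\phi\Bigl(1+y\sum_jS_j+y^2(a_1S_2S_3+a_2S_1S_3+a_3S_1S_2)+y^3a_1a_2a_3S_1S_2S_3\Bigr).$$
The argument of $\phi$ is the density of the syndrome of the noise, if we take $a_j=k$ when the other two checks share a variable and $a_j=1$ otherwise. So $\cD=F(k,k,k)$. If $\cD_j$ is the corresponding quantity for an open chain of $j$ such checks, then
$$\cD_3=F(k,k,1),\qquad\cD_2+\cD_1=F(k,1,1),\qquad3\cD_1=F(1,1,1).$$

Start from the channel densities and update the checks and then the variables once. The resulting densities satisfy $T\mu\succeq\mu$. Because the Bethe formula is exact on trees, each variable of degree two contributes $\cD_2$ to $\cB(\mu)$, each check contributes $\cD_3-2\cD_1$, and each of the six edges of the cycle contributes $\cD_1-\cD_2$. A variable of degree one cancels against its edge. So $\cB(\mu)=3\cD_3-3\cD_2$, and
$$\cD-\cB(\mu)=F(k,k,k)-3F(k,k,1)+3F(k,1,1)-F(1,1,1).$$
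Only monomials containing all three $a_j$ survive in this difference. The expansion $\phi(1+x)=x+x^2/2-x^3/6+x^4/12-\cdots$ shows that they begin with
$$y^6a_1a_2a_3\bigl(\tfrac12a_1a_2a_3-a_1-a_2-a_3+1\bigr).$$
Therefore
$$\cD-\cB(\mu)=y^6(k-1)^3\bigl(\tfrac12(k+1)^3-3k-2\bigr)+O(y^7).$$
This is negative for $k$ slightly above $1$ and $y$ small. By Lemma \ref{lem:monotone} and \eqref{eq:HD}, some fixed point has $H_B>\HXY$. Disjoint copies of this graph make the gap linear in $n$.

\begin{thebibliography}{99}

\bibitem{AB} D. Aldous and A. Bandyopadhyay, A survey of max-type recursive distributional equations, {\it Ann. Appl. Probab.} 15 (2005).

\bibitem{AL} D. Aldous and R. Lyons, Processes on unimodular random networks, {\it Electron. J. Probab.} 12 (2007).

\bibitem{Alp} A. Alpeev, Random ordering formula for sofic and Rokhlin entropy of Gibbs measures, arXiv:1705.08559.

\bibitem{AP} T. Austin and M. Podder, Gibbs measures over locally tree-like graphs and percolative entropy over infinite regular trees, {\it J. Stat. Phys.} 170 (2018).

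\bibitem{Bow} L. Bowen, The ergodic theory of free group actions: entropy and the $f$-invariant, arXiv:0902.0174.

\bibitem{CHL} A. Coja-Oghlan, M. Hahn-Klimroth, P. Loick, N. M\"uller, K. Panagiotou and M. Pasch, Inference and mutual information on random factor graphs, arXiv:2007.07494.

\bibitem{CKPZ} A. Coja-Oghlan, F. Krzakala, W. Perkins and L. Zdeborov\'a, Information-theoretic thresholds from the cavity method, arXiv:1611.00814.

\bibitem{Gal} R. G. Gallager, {\it Low-Density Parity-Check Codes}, MIT Press, 1963.

\bibitem{GMU} A. Giurgiu, N. Macris and R. Urbanke, Spatial coupling as a proof technique and three applications, arXiv:1301.5676.

\bibitem{KM} S. Kudekar and N. Macris, Sharp bounds for optimal decoding of low density parity check codes, arXiv:0807.3065.

\bibitem{KYMP} S. Kumar, A. J. Young, N. Macris and H. D. Pfister, Threshold saturation for spatially coupled LDPC and LDGM codes on BMS channels, {\it IEEE Trans. Inf. Theory} 60 (2014).

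\bibitem{Lel} M. Lelarge, Bypassing correlation decay for matchings with an application to XORSAT, {\it IEEE Information Theory Workshop}, 2013.

\bibitem{MV} N. Macris and M. Vuffray, The Bethe free energy allows to compute the conditional entropy of graphical code instances. A proof from the polymer expansion, arXiv:1310.1294.

\bibitem{MMRU} C. M\'easson, A. Montanari, T. Richardson and R. Urbanke, The generalized area theorem and some of its consequences, arXiv:cs/0511039.

\bibitem{MMU} C. M\'easson, A. Montanari and R. Urbanke, Maxwell construction: the hidden bridge between iterative and maximum a posteriori decoding, arXiv:cs/0506083.

\bibitem{Mon} A. Montanari, Tight bounds for LDPC and LDGM codes under MAP decoding, arXiv:cs/0407060.

\bibitem{RU} T. Richardson and R. Urbanke, {\it Modern Coding Theory}, Cambridge University Press, 2008.

\bibitem{Rud} W. Rudin, {\it Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

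\bibitem{Shr} C. Shriver, Typical sofic entropy and local limits for free group shift systems, arXiv:2308.08041.

\bibitem{WF} Y. Watanabe and K. Fukumizu, Graph zeta function in the Bethe free energy and loopy belief propagation, {\it Advances in Neural Information Processing Systems} 22 (2009).

\bibitem{WS} G. Wiechman and I. Sason, Parity-check density versus performance of binary linear block codes: new bounds and applications, {\it IEEE Trans. Inf. Theory} 53 (2007).

\end{thebibliography}

\end{document}
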